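\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}\def\cK{{\mathcal K}}\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}\def\cU{{\mathcal U}}
\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title{Occupation times of the voter model:\\ large deviations and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the voter model on $\Z^d$, started from independent opinions with density $\rho\in(0,1)$, and the time $T_t$ during which the origin holds opinion $1$ before time $t$. In $d=2,3,4$ the large deviation probabilities of $T_t$ decay subexponentially. Bramson, Cox and Griffeath, and later Maillard and Mountford, found their logarithms up to constant factors.

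In this paper we prove the large deviation principle for $T_t/t$ in these three dimensions. The rate function is explicit in $d=4$ and is given by a convex variational problem in $d=2,3$. We also identify the constant in the decay of the persistence probability $\P(T_t=t)$, including the coefficient of $\log^2t$ in $d=2$.

The main tool is a nonlinear version of the truncated corrector and exponential martingale with which G\"artner, den Hollander and Maillard treated moderate deviations of symmetric exclusion.
\end{abstract}

\section{Introduction and main results}

\subsection{Model}

The voter model $(\xi_s)_{s\ge0}$ is the Markov process on $\{0,1\}^{\Z^d}$ in which every site, at rate $1$, copies the opinion of a uniformly chosen neighbor (see \cite{Lig}, Chapter V). Its generator is
\begin{equation}
(L\Psi)(\eta)=\sum_x c(x,\eta)\,[\Psi(\eta^x)-\Psi(\eta)],\qquad
c(x,\eta)=\frac1{2d}\sum_{y\sim x}1\{\eta(x)\ne\eta(y)\},
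\end{equation}
where $\eta^x$ is $\eta$ flipped at $x$. We take the $\xi_0(x)$ to be independent Bernoulli variables with mean $\rho\in(0,1)$, and study the \emph{occupation time}
\begin{equation}
T_t=\int_0^t\xi_s(0)\,ds .
\end{equation}
Let $A$, $P_s$ and $p_s(x)$ be the generator, semigroup and transition kernel of simple random walk with step rate $1$. For $d\ge3$, put $G(x)=\int_0^\infty p_s(x)\,ds$ and $G_d=G(0)$.

\subsection{Known bounds and comparison with exclusion}

Cox and Griffeath \cite{CG} proved that $T_t/t\to\rho$ when $d\ge2$, with Gaussian fluctuations, and that there is no law of large numbers when $d=1$. Bramson, Cox and Griffeath \cite{BCG} showed that, for $\alpha\in(\rho,1)$, the quantity $-\log\P(T_t\ge\alpha t)$ has order $\sqrt t$ in $d=3$, order $t/\log t$ in $d=4$ and order $t$ in $d\ge5$. In $d=2$ they placed it between $\log t$ and $\log^2t$. Maillard and Mountford \cite{MM} closed this gap: the order is $\log t$ for $\alpha<1$ and $\log^2t$ for $\alpha=1$. The case $\alpha=1$ is called \emph{persistence} in physics, where it has been studied by simulation \cite{BFK} and by field theory \cite{HG}.

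The upper and lower bounds in \cite{BCG,MM} have different constants. They leave open whether the limits exist and what they are, and we know of no later work that decides this in $d=2,3,4$. For symmetric exclusion the corresponding problem was solved by Landim \cite{Lan} and by Chang, Landim and Lee \cite{CLL}. Their proofs use reversible product measures, which the voter model lacks.

\subsection{Main theorems}

From now on $d\in\{2,3,4\}$. Put
\begin{equation}
\gamma=\begin{cases}\pi/\log t,&d=2,\\ 1/G_d,&d=3,4,\end{cases}
\qquad\qquad
a_t=\begin{cases}\pi^{-1}\log t,&d=2,\\ G_3\sqrt t,&d=3,\\ G_4\,t/\log t,&d=4.\end{cases}
\end{equation}
We abbreviate ``large deviation principle with speed $a_t$'' to LDP. In the critical dimension the answer has a closed form.

\begin{theorem}\label{T4}
Let $d=4$. Then $T_t/t$ satisfies the LDP on $[0,1]$ with rate function
\begin{equation}\label{I4}
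I_4(\alpha)=\frac{\pi^2}4\big(\arcsin\sqrt\alpha-\arcsin\sqrt\rho\,\big)^2 .
\end{equation}
\end{theorem}

Below the critical dimension the rate is the cost of a density profile. Let $\Delta$ be the Laplacian on $\R^d$, and let $Q_s$ and $q_s$ be the semigroup and heat kernel of $\Delta/2d$. Let $\cU$ be the set of measurable $u\colon[0,1]\times\R^d\to[0,1]$. If $u\in\cU$ has the form
\begin{equation}\label{uf}
u(s,\cdot)=\rho+\int_0^sQ_{s-r}f(r,\cdot)\,dr\quad\text{with } f\in L^2([0,1]\times\R^d),
\end{equation}
so that $f=(\partial_s-\Delta/2d)u$, then put
\begin{equation}
J(u)=\int_0^1ds\int_{\R^d}dy\ \frac{f^2}{4u(1-u)}\qquad(0/0=0).
\end{equation}
Otherwise put $J(u)=\infty$. For $d\le3$ the norm $\|q_r\|_2$ is integrable at $r=0$, so (\ref{uf}) defines $u(s,0)$ for almost every $s$.

\begin{theorem}\label{T23}
Let $d=2,3$. Then $T_t/t$ satisfies the LDP on $[0,1]$ with rate function
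\begin{equation}
I_d(\alpha)=\inf\Big\{J(u)\colon\ \int_0^1u(s,0)\,ds=\alpha\Big\}.
\end{equation}
This function is convex, is finite on $(0,1)$ and vanishes only at $\rho$.
\end{theorem}

An LDP gives no lower bound for the event $\{T_t=t\}$, so persistence needs a separate argument. For continuous $U\colon\R^2\to[0,1]$ tending to $\rho$ at infinity, put
\begin{equation}\label{Sdef}
\cS(U)=\int_{\R^2}\frac{F^2}{4U(1-U)}\,dy,\qquad F=-\tfrac14\Delta U-\tfrac12\,y\cdot\nabla U,
\end{equation}
with $\cS(U)=\infty$ unless the distribution $F$ lies in $L^2(\R^2)$.

\begin{theorem}\label{TP}
{\rm(i)} If $d=3,4$, then $I_d(1)<\infty$ and $\lim_{t\to\infty}a_t^{-1}\log\P(T_t=t)=-I_d(1)$.\\
{\rm(ii)} If $d=2$, then
\begin{equation}
\lim_{t\to\infty}\frac{\log\P(T_t=t)}{\log^2t}=-\cP(\rho),\qquad
\cP(\rho)=\frac1{2\pi}\inf\{\cS(U)\colon U(0)=1\},
\end{equation}
and $\frac12(1-\rho)\le\cP(\rho)\le\frac12\log(1/\rho)$.
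\end{theorem}

\subsection{Discussion}

The three theorems cover every dimension in which the law of large numbers holds with subexponential deviations. For example, in $d=4$,
\[
\P(T_t=t)=\exp\Big[-\Big(\frac{\pi^2G_4}4\arccos^2\!\sqrt\rho+o(1)\Big)\frac t{\log t}\Big].
\]
We do not treat $d\ge5$, where the speed is $t$, and we do not solve the variational problems for $d=2,3$ in closed form.

Our starting point is Section 4 of G\"artner, den Hollander and Maillard \cite{GHM}. To compute exponential moments of an additive functional of exclusion, they integrate the semigroup over a finite time to obtain a corrector, pass to the associated exponential martingale, and split off the remainders with H\"older's inequality. In their regime the density stays close to $\rho$ and the answer is Gaussian. Here the density changes by order one. We therefore integrate a \emph{nonlinear} function along the heat flow. This gives an exact identity, (\ref{key}) below, which expresses the flip rate through the local density. It takes the place of the block estimates and spectral bounds that reversibility would provide.

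Several other ingredients have known origins. The scheme of Section \ref{S3}, with exponential martingales for the upper bound and a tilted dynamics for the lower bound, is that of Kipnis, Olla and Varadhan \cite{KOV}. The tilted dynamics is a weakly biased voter model; reaction-diffusion limits of such models in $d\ge3$ are due to Cox, Durrett and Perkins \cite{CDP}. The logarithmic radial scale of Section \ref{S4} was used in \cite{CLL} for planar exclusion, where it also leads to an arcsine. Lemma \ref{Lclu}(i) is an analogue of Finner's inequality \cite{Fin}. Negative correlations as in Lemma \ref{Lclu}(ii) go back to Arratia \cite{Arr}, and Lemma \ref{Lrate} follows the rate equation method of van den Berg and Kesten \cite{BK}.

\subsection{Heuristics behind Theorems \ref{T4} and \ref{T23}}

Where the density is $u$, two neighbors disagree with probability about $2\gamma u(1-u)$. So the density should follow the heat equation driven by a noise of this variance, and a source $f$ should cost $\iint f^2/(4\gamma u(1-u))$. Diffusive scaling gives $J$ with speed $t^{d/2-1}/\gamma$, which equals $a_t$ in $d=2,3$.

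In $d=4$ it is cheaper to spread the change over all length scales. A static profile $U(\sigma)$ with $\sigma=\log|x|^2/\log t$ costs
\[
a_t\,\frac{\pi^2}{16}\int_0^1\frac{U'(\sigma)^2}{U(1-U)}\,d\sigma .
\]
Under the conditions $U(0)=\alpha$ and $U(1)=\rho$, this is minimal when $\arcsin\sqrt U$ is linear, which gives (\ref{I4}).

\subsection{Outline}

Section \ref{S2} constructs the corrector and draws its consequences. Theorems \ref{T23}, \ref{T4} and \ref{TP} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{The corrector and the exponential martingale}\label{S2}

\subsection{Notation and standard facts}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|_q$ for the usual pairing and norms. On $\Z^d$ we put $\|\nabla w\|_q=\max_{|e|=1}\|w(\cdot+e)-w\|_q$. Constants $C$ do not depend on $t$. We use the local limit theorem, the usual tail bounds for $p_r$, and
\begin{equation}\label{hk}
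p_r(x)\le C(1+r)^{-d/2},\quad \|\nabla p_r\|_1\le Cr^{-1/2},\quad \|Ap_r\|_1\le Cr^{-1},\quad \|\nabla p_r\|_2\le Cr^{-d/4-1/2}.
\end{equation}
Fix the scales
\begin{equation}
\ell=\log t,\qquad R=\begin{cases}\sqrt t,&d=2,3,\\ \ell^{10},&d=4,\end{cases}\qquad \tau=R^2\ell^{-10},
\end{equation}
and put
\begin{equation}
m_s=P_\tau\xi_s,\qquad c_s=c(\cdot,\xi_s),\qquad b=\int_0^\tau p_{2r}(0)\,dr .
\end{equation}
Then $2b\gamma\to1$. In $d=2$ this follows from $p_r(0)\sim1/(\pi r)$.

Call random variables $Y_t$ \emph{negligible} if $\log\E e^{\theta Y_t}\le o(a_t)$ for every $\theta\in\R$, and write $X_t\simeq X_t'$ if $X_t-X_t'$ is negligible. By H\"older's inequality, negligible variables form a vector space. They satisfy $a_t^{-1}\log\P(|Y_t|>\eps a_t)\to-\infty$ for every $\eps>0$.

Let $\Psi_s(\eta)$ be bounded and $C^1$ in $s$. Suppose that $D_x\Psi_s=\Psi_s(\eta^x)-\Psi_s(\eta)$ satisfies $|D_x\Psi_s|\le k_s(x)$ with $\sup_s\|k_s\|_1<\infty$. Then
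\begin{align*}
M^\Psi_t&=\Psi_t(\xi_t)-\Psi_0(\xi_0)-\int_0^t(\partial_s+L)\Psi_s(\xi_s)\,ds,\\
\cE^\Psi_t&=\exp\Big[M_t^\Psi-\int_0^t\sum_xc_s(x)\big(e^{D_x\Psi_s}-1-D_x\Psi_s\big)\,ds\Big]
\end{align*}
are martingales. Since $c_s\le1$,
\begin{equation}\label{crude}
\log\E e^{\theta M_t^\Psi}\le\theta^2\int_0^t\|k_s\|_2^2\,ds\qquad\text{if }|\theta|\sup_s\|k_s\|_\infty\le1 .
\end{equation}
For $\Psi_s(\eta)=\la h_s,\eta\ra$ we write $M^h$ and $\cE^h$ for the values at time $t$. In this case $L\Psi_s=\la Ah_s,\eta\ra$. In particular, for summable $V$,
\begin{equation}\label{lin}
\int_0^t\la V,\xi_s-\rho\ra\,ds=\la k_0,\xi_0-\rho\ra+M^k,\qquad k_s=\int_0^{t-s}P_rV\,dr .
\end{equation}
By Hoeffding's inequality, $\la k_0,\xi_0-\rho\ra$ is negligible whenever $\|k_0\|_2^2=o(a_t)$.

\subsection{Replacement of the flip rate}

\begin{lemma}\label{Lcor}
Let $w\colon[0,s]\to\ell^1(\Z^d)$ be $C^1$. There is a $\Psi$ with $|D_x\Psi_r|\le\int_0^\tau P_v|w_r|(x)\,dv$ such that
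\[
\Big|\int_0^s\big\la w_r,\,bc_r-m_r(1-m_r)\big\ra\,dr-M_s^\Psi\Big|\le C\eps(w),
\]
where $\eps(w)=\tau\sup_r\|w_r\|_1+\int_0^s\big(\tau\|\partial_rw_r\|_1+\sqrt\tau\,\|\nabla w_r\|_1\big)\,dr$.
\end{lemma}

\begin{proof}
Define
\[
\psi_z(\eta)=\int_0^\tau P_v\eta(z)\,\big(1-P_v\eta(z)\big)\,dv,\qquad g(x)=\int_0^\tau p_v(x)^2\,dv .
\]
Put $n=P_v\eta(z)$. A flip at $x$ changes $n$ by $\delta=p_v(z-x)(1-2\eta(x))$, and changes $n(1-n)$ by $(1-2n)\delta-\delta^2$. Since $c(x,\eta)(1-2\eta(x))=A\eta(x)$, we get
\[
L[n(1-n)]=\partial_v[n(1-n)]-\sum_xp_v(z-x)^2c(x,\eta).
\]
At $v=0$ we have $n(1-n)=0$. Integrating over $v$, we obtain
\begin{equation}\label{key}
L\psi_z(\eta)=P_\tau\eta(z)\big(1-P_\tau\eta(z)\big)-\sum_xg(z-x)\,c(x,\eta).
\end{equation}
Take $\Psi_r=\sum_zw_r(z)\psi_z$. The bound on $D_x\Psi_r$ holds because $n(1-n)$ is $1$-Lipschitz on $[0,1]$. Since $0\le\psi_z\le\tau$, the first two terms of $\eps(w)$ control $M_s^\Psi+\int_0^sL\Psi_r\,dr$. Finally, $\sum_xg(x)=b$, and $\sum_x|x|g(x)\le C\sqrt\tau$ by (\ref{hk}). Hence $\|g*w_r-bw_r\|_1\le C\sqrt\tau\|\nabla w_r\|_1$.
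\end{proof}

Put $\omega^2=a_t/(\gamma t)$. A $t$-dependent $C^1$ field $h\colon[0,t]\to\ell^1(\Z^d)$ is called \emph{regular} if, uniformly in $s$,
\begin{equation}\label{reg}
\|h_s\|_\infty\le C\ell^2R^{-2},\qquad\|h_s\|_2\le C\omega,\qquad
\frac1t\int_0^t\big(R\|\nabla h_r\|_2+R^2\|\partial_rh_r\|_2\big)\,dr\le C\ell\omega .
\end{equation}
For such a field, let
\[
B^h=\gamma\int_0^t\la h_s^2,m_s(1-m_s)\ra\,ds\in[0,Ca_t].
\]

\begin{proposition}\label{Preg}
If $h$ is regular, then $\frac12\int_0^t\la h_s^2,c_s\ra\,ds\simeq B^h$ and $\log\cE^h\simeq M^h-B^h$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lcor} with $w=h^2/2b$. By (\ref{reg}) and Cauchy--Schwarz, $\eps(w)\le Ca_t(\tau/t+\ell^{-4})$. Moreover, $\tau\sup_s\|w_s\|_\infty\to0$ and
\[
\tau^2\int_0^t\|w_s\|_2^2\,ds\le\tau^2\sup_s\|w_s\|_\infty\int_0^t\|w_s\|_1\,ds\le C\ell^{-16}a_t .
\]
So $M_t^\Psi$ is negligible by (\ref{crude}), and the first claim follows from $2b\gamma\to1$. For the second, expand the exponential in the definition of $\cE^h$. The cubic remainder is at most $C\ell^2R^{-2}a_t/\gamma=o(a_t)$.
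\end{proof}

All our upper bounds use the following consequence of $\E\,\cE^h=1$:
\begin{equation}\label{cheb}
\log\cE^h\ge X_t+\text{negligible}\quad\Longrightarrow\quad\limsup_{t\to\infty}a_t^{-1}\log\P(X_t\ge xa_t)\le-x .
\end{equation}

\subsection{The tilted dynamics}

Let $d\P^h=\cE^h\,d\P$. Under $\P^h$ the initial law is unchanged, and site $x$ flips at rate $c_s(x)e^{h_s(x)(1-2\xi_s(x))}$.

\begin{lemma}\label{Ltilt}
Let $h$ be regular.\\
{\rm(i)} $\E^hc_s(x)\le C\gamma$ for all $x$ and all $s\in[\sqrt t,t]$.\\
{\rm(ii)} In $\P^h$-probability, negligible variables are $o(a_t)$, and $\log\cE^h=B^h+o(a_t)$.
\end{lemma}

\begin{proof}
(i) Only $d=2$ needs proof. The function $\P^h(\xi_s(x)\ne\xi_s(y))$ vanishes for $x=y$. For $x\ne y$ it solves the heat equation for two independent walks, up to an error $C\ell^2/t$ caused by the tilt. It is therefore at most $C\ell^2/\sqrt t$ plus the probability that walks from $x$ and $y$ do not meet within time $\sqrt t$. For neighbors this probability is at most $C/\ell$.

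(ii) Compensating $M^h$ under $\P^h$ gives
\[
\log\cE^h=\widetilde M+\tfrac12\int_0^t\la h_s^2,c_s\ra\,ds+o(a_t),
\]
where $\widetilde M$ is centered and the error is uniform. By (i), $\int_0^t\la h_s^2,\E^hc_s\ra\,ds\le Ca_t$. Hence both the variance of $\widetilde M$ and the entropy $\E^h\log\cE^h$ are $O(a_t)$. The entropy inequality $\P^h(E)\le(Ca_t+\log2)/\log(1/\P(E))$ gives the first claim. Proposition \ref{Preg} then gives the second.
\end{proof}

Call a regular field \emph{tame} if, uniformly in $s$ and $x$,
\begin{equation}\label{tame}
\|h_s\|_\infty+R\|\nabla h_s\|_\infty+t\|\partial_sh_s\|_\infty\le C\ell R^{-2},\qquad
\gamma\int_0^sP_{\tau+s-r}|h_r|(x)\,dr\le C,
\end{equation}
and, in case $d=4$, also $\|h_s\|_2+R\|\nabla h_s\|_2\le C$.

\begin{proposition}\label{Pmild}
If $h$ is tame, then, uniformly in $s\le t$ and $x\in\Z^d$,
\begin{equation}\label{mild}
\E^h\Big|m_s(x)-\rho-2\gamma\int_0^sP_{\tau+s-r}\big[h_rm_r(1-m_r)\big](x)\,dr\Big|\to0 .
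\end{equation}
\end{proposition}

\begin{proof}
Put $k_r=p_{\tau+s-r}(x-\cdot)$. Under $\P^h$ the drift of $\xi_r$ is $A\xi_r+c_rh_r+O(h_r^2)$. Hence, by (\ref{tame}),
\[
m_s(x)=P_{\tau+s}\xi_0(x)+\int_0^s\la k_rh_r,c_r\ra\,dr+\widetilde M+o(1),
\]
where $\widetilde M$ is centered with variance at most $C\int_0^s\la k_r^2,\E^hc_r\ra\,dr$. For $d\ge3$ this is at most $C\int_\tau^\infty p_{2v}(0)\,dv$. For $d=2$ it is at most $C\gamma\log(2t/\tau)+C\sqrt t/\tau$, by Lemma \ref{Ltilt}(i). Both bounds tend to zero. The first term on the right has mean $\rho$ and variance at most $p_{2\tau}(0)$.

For the integral, apply Lemma \ref{Lcor} with $w_r=k_rh_r/b$, which satisfies $\int_0^s\|w_r\|_1\,dr\le C$. We must show that $M_s^\Psi$ and $\eps(w)$ vanish in the limit. Note that $\tau\|h_r\|_\infty\le C\ell^{-9}$. Under $\P^h$ the compensator of $M^\Psi_s$ is therefore at most $C\ell^{-9}$ in absolute value. The remaining martingale has variance at most
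\[
C\tau^2\int_0^s\|w_r\|_2^2\,dr\le C\ell^{-18}\int_0^{2t}p_{2v}(0)\,dv\le C\ell^{-17}.
\]
By (\ref{hk}) and (\ref{tame}), the first two terms of $\eps(w)$ are $O(\ell^{-8})$. For the third, put $v=\tau+s-r$. If $v\le2R^2$, then the supremum norms of $h$ give $\|\nabla w_r\|_1\le C\ell(v^{-1/2}R^{-2}+R^{-3})$. If $v>2R^2$, then $d=4$, and the $2$-norms give $\|\nabla w_r\|_1\le C(v^{-3/2}+v^{-1}R^{-1})$. So the third term is at most $C\sqrt\tau\,\ell/R=C\ell^{-4}$.
\end{proof}

\section{Large deviations: dimensions two and three}\label{S3}

In this section $d=2,3$. We first treat the density profile and then restrict to the origin.

\subsection{The density profile}

Give $\cU$ the weak$^*$ topology of $L^\infty$, in which it is compact and metrizable. Put $\bar\xi^t(s,y)=\xi_{st}(\lfloor y\sqrt t\rfloor)$.

\begin{proposition}\label{Pfield}
The function $J$ is convex and lower semi-continuous, and $\bar\xi^t$ satisfies the LDP on $\cU$ with rate function $J$.
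\end{proposition}

\begin{proof}
For $H\in C_c^\infty([0,1]\times\R^d)$, the field $h_s(x)=(\gamma t)^{-1}H(s/t,x/\sqrt t)$ is tame.

\medskip\noindent\underline{Upper bound}:
Let $H$ vanish near $s=1$, and let $v$ be continuous. Put
\[
\lambda_H(u)=-\iint(u-\rho)\Big(\partial_s+\frac\Delta{2d}\Big)H,\qquad
J_{H,v}(u)=\lambda_H(u)-\iint H^2\big[v^2+(1-2v)u\big].
\]
We have $M^h=-\la h_0,\xi_0-\rho\ra-\int_0^t\la(\partial_s+A)h_s,\xi_s-\rho\ra\,ds\simeq a_t\lambda_H(\bar\xi^t)$. In $B^h$, use $m(1-m)\le v^2+(1-2v)m$. The right side is affine in $m$, and $\tau=o(t)$, so $m_s$ may then be replaced by $\xi_s$ at a cost $o(a_t)$. By Proposition \ref{Preg},
\[
\log\cE^h\ge a_tJ_{H,v}(\bar\xi^t)+\text{negligible}.
\]
Each $J_{H,v}$ is continuous and affine. By (\ref{cheb}) and a finite covering, the upper bound holds on closed sets with rate function $\bar J=\sup_{H,v}J_{H,v}$.

Since $v^2+(1-2v)u=u(1-u)+(u-v)^2$, we have $\bar J(u)=\sup_H[\lambda_H(u)-\iint H^2u(1-u)]$. Suppose this is finite. By the Riesz theorem, $\lambda_H(u)=\iint fH$ for some $f$ with $\iint f^2/(4u(1-u))=\bar J(u)$. In particular $f\in L^2$, and uniqueness for the heat equation gives (\ref{uf}). Conversely, (\ref{uf}) implies $\lambda_H(u)=\iint fH$, and so $\bar J\le J$. Thus $\bar J=J$.

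\medskip\noindent\underline{Lower bound}:
Suppose first that $f\in C_c^\infty([0,1]\times\R^d)$ and that $u$ is bounded away from $0$ and $1$. Take $H=f/(2u(1-u))$. By the central limit theorem, $u(s/t,x/\sqrt t)$ solves the integral equation in (\ref{mild}) up to a uniform $o(1)$. Gronwall's lemma gives
\[
\sup_{s,x}\E^h\big|m_s(x)-u(s/t,x/\sqrt t)\big|\to0 .
\]
Hence $\bar\xi^t\to u$ and $B^h/a_t\to J(u)$ in $\P^h$-probability. By Lemma \ref{Ltilt}(ii), every neighborhood $O$ of $u$ satisfies
\begin{equation}\label{tiltlb}
\P(\bar\xi^t\in O)=\E^h\big(1\{\bar\xi^t\in O\}/\cE^h\big)\ge e^{-a_t(J(u)+o(1))}.
\end{equation}

A general $u$ with $J(u)<\infty$ is approximated in three steps. First replace $u$ by $(1-\delta)u+\delta\rho$. Next extend $(u,f)$ by $(\rho,0)$ to $s<0$, and convolve with a smooth compactly supported probability density carried by $\{s>0\}$. Neither step increases $J$, because $f^2/(u(1-u))$ is jointly convex. The source is now smooth, lies in $L^2$ and vanishes at infinity. Finally multiply it by cutoffs increasing to $1$. The sources converge uniformly and in $L^2$, so the profiles converge uniformly and their costs converge.
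\end{proof}

\subsection{Restriction to the origin: proof of Theorem \ref{T23}}

\begin{lemma}\label{Lapp}
For every $\delta>0$,
\[
\lim_{\eps\downarrow0}\limsup_{t\to\infty}\frac1{a_t}\log\P\Big(\Big|T_t-\int_0^t\la p_{\eps t},\xi_s\ra\,ds\Big|>\delta t\Big)=-\infty .
\]
\end{lemma}

\begin{proof}
Use (\ref{lin}) with $V=(a_t/t)(\delta_0-p_{\eps t})$. Then $k_s=(a_t/t)(1-P_{t-s})\int_0^{\eps t}p_r\,dr$, so
\[
\|k_s\|_2^2\le\frac{a_t^2}{t^2}\int_0^{\eps t}\!\!\int_0^{\eps t}p_{r+r'}(0)\,dr\,dr'\le C\eps^{2-d/2}\omega^2 .
\]
In particular, the initial term in (\ref{lin}) is negligible. It suffices to show that, for every $\theta>0$,
\begin{equation}\label{apptail}
\limsup_{t\to\infty}a_t^{-1}\log\P(|M^k|\ge\delta a_t)\le-\theta\delta+C\theta^2\eps^{2-d/2}.
\end{equation}
For $d=3$ this follows from (\ref{crude}), since $\omega\to0$. For $d=2$ we have $\omega\asymp\ell/\sqrt t$ and
\[
\|k_s\|_\infty\le\frac{C\ell^2}t,\qquad
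\|\partial_sk_s\|_2\le\frac{C\ell}{t\sqrt{1+t-s}},\qquad
\|\nabla k_s\|_2^2\le C\|k_s\|_\infty\|Ak_s\|_1\le\frac{C\ell^3}{t^2}.
\]
So $\pm\theta k$ is regular, and $B^{\pm\theta k}\le C\theta^2\eps a_t$. Proposition \ref{Preg} and (\ref{cheb}) give (\ref{apptail}).
\end{proof}

We prove a weighted form of the theorem, which is needed in Section \ref{S55}.

\begin{proposition}\label{Pw}
Let $w$ be bounded and piecewise uniformly continuous on $[0,1]$. Then $\int_0^1w(s)\xi_{st}(0)\,ds$ satisfies the LDP with rate function
$\alpha\mapsto\inf\{J(u)\colon\int_0^1w(s)u(s,0)\,ds=\alpha\}$.
\end{proposition}

\begin{proof}
The map $W_\eps(u)=\iint w(s)q_\eps(y)u(s,y)\,dy\,ds$ is continuous on $\cU$. As $\eps\downarrow0$, the variables $W_\eps(\bar\xi^t)$ are exponentially good approximations of the weighted occupation time. For $w=1_{[0,r]}$ this is Lemma \ref{Lapp} at time $rt$, together with the local limit theorem. For general $w$, approximate uniformly by step functions. Next, since $\|f\|_2^2\le J(u)$,
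\[
\Big|W_\eps(u)-\int_0^1w(s)u(s,0)\,ds\Big|\le\|w\|_\infty J(u)^{1/2}\int_0^1\|q_{r+\eps}-q_r\|_2\,dr .
\]
This tends to zero uniformly on the level sets of $J$. The claim follows from Proposition \ref{Pfield} and the contraction principle for exponentially good approximations (\cite{DZ}, Section 4.2.2).
\end{proof}

Taking $w=1$ gives the LDP in Theorem \ref{T23}. Convexity is inherited from $J$, and $I_d(\alpha)\ge(\alpha-\rho)^2/C$ because $J(u)\ge\|f\|_2^2$. Smooth profiles $\rho+\chi_1(s)\chi_2(y)$, with $\chi_1(0)=0$ and $\chi_2$ compactly supported, show that $I_d$ is finite on $(0,1)$. \qed

\section{Large deviations: dimension four}\label{S4}

In this section we prove Theorem \ref{T4}. A single explicit field gives both bounds.

\subsection{The optimal field}

Fix $\alpha\in(0,1)$. For $\sigma\in[0,1]$, put
\[
\beta=\arcsin\sqrt\alpha-\arcsin\sqrt\rho,\quad
\vartheta(\sigma)=\arcsin\sqrt\alpha-\beta\sigma,\quad
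U=\sin^2\vartheta,\quad\varphi=\frac\beta{\sin2\vartheta}.
\]
Then $U(0)=\alpha$, $U(1)=\rho$ and
\begin{equation}\label{ode}
U'=-4\varphi U(1-U),\qquad\varphi'=2\varphi^2(1-2U),\qquad4\varphi^2U(1-U)=\beta^2 .
\end{equation}
Let $R_+=\sqrt t/\ell$. Let $\chi(x)=\chi_0(|x|/R_+)$, where $\chi_0$ is smooth and decreasing, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Define
\begin{equation}
z(x)=R^2+|x|^2,\qquad\sigma(x)=\frac{\log z(x)}\ell\wedge1,\qquad u=U(\sigma),\qquad h=\frac{\chi\,\varphi(\sigma)}{\gamma\ell z}.
\end{equation}

\begin{lemma}
Let $F\colon[0,1]\to\R$ be continuous or monotone. Then, uniformly in $x$,
\begin{align}
\gamma t\,\la h^2,F(\sigma)\ra&=a_t\Big(\pi^2\int_0^1\varphi^2F+o(1)\Big),\label{riem}\\
\sum_yG(x-y)\,\frac{\chi(y)F(\sigma(y))}{\ell z(y)}&=2\int_{\sigma(x)}^1F+o(1).\label{green}
\end{align}
\end{lemma}

\begin{proof}
The unit sphere in $\R^4$ has area $2\pi^2$. So the image under $\sigma$ of the measure with weights $\chi^j/(\ell z^2)$, $j=1,2$, converges to $\pi^2$ times Lebesgue measure on $[0,1]$. This gives (\ref{riem}).

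Recall that $G(x)\sim2/(\pi^2|x|^2)$. For fixed $K$, the terms in (\ref{green}) with $z(y)\le K^2z(x)$ contribute at most $C_K/\ell$, as is seen by separating the cases $|x-y|^2\le z(x)/4$ and $|x-y|^2>z(x)/4$. In the other terms, $G(x-y)=2\pi^{-2}z(y)^{-1}(1+O(1/K)+o(1))$. Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

The derivatives of $h$ of order $j$ are $O(\ell^{-1}z^{-1-j/2})$. Together with (\ref{green}), this shows that $h$ is tame.

\begin{lemma}\label{Lends}
The variable $\int_0^t\la V,\xi_s-\rho\ra\,ds$ is negligible in each of the following cases:\\
{\rm(a)} $V=\ell^{-1}(\delta_0-\varpi)$, where $\varpi$ is a probability measure with $\sum_x|x|\varpi(x)\le CR$;\\
{\rm(b)} $\|V\|_1\le C/\ell$ and $\|V\|_2\le C/(\ell R_+^2)$.
\end{lemma}

\begin{proof}
In (\ref{lin}), the Fourier transforms satisfy $|\hat k_s(\zeta)|\le C|\hat V(\zeta)|\,(t\wedge|\zeta|^{-2})$. In case (a), use $|\hat V(\zeta)|\le C\ell^{-1}(1\wedge R|\zeta|)$. In case (b), use the $1$-norm for $|\zeta|\le1/R_+$ and the $2$-norm elsewhere. Either way, $\|k_s\|_2^2\le C\ell^{-2}\log\ell=o(a_t/t)$. Now apply (\ref{crude}).
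\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T4}}

We have $\Delta[F(z)]=8F'(z)+4(z-R^2)F''(z)$ and $Ah=\frac18\Delta h+O(\ell^{-1}z^{-3})$. Hence, for $|x|\le R_+-1$,
\[
Ah=-\frac{R^2\varphi(\sigma)}{\gamma\ell z^3}-\frac{\varphi'(\sigma)}{2\gamma\ell^2z^2}+O\big(\ell^{-3}z^{-2}+\ell^{-2}R^2z^{-3}\big).
\]
By (\ref{ode}), the second term equals $-\gamma h^2(1-2u)$. Let $\varpi$ be the probability measure proportional to $z^{-3}$. Since $\sum_xR^2z^{-3}\to\pi^2/2$ and $\sum_x\varpi\sigma\to0$, we obtain
\begin{equation}\label{adj}
Ah+\gamma h^2(1-2u)=-\lambda\varpi+V_1+V_2,\qquad\lambda=\frac{\pi^2\varphi(0)}{2\gamma\ell}.
\end{equation}
Here $\|V_1\|_1=o(1/\ell)$. The term $V_2$ comes from the cutoff: it is $O(\ell^{-1}R_+^{-4})$ and is supported in $|x|\le3R_+$, so Lemma \ref{Lends}(b) applies to it.

Since $\|h\|_1=o(a_t)$, we have $M^h\simeq-\int_0^t\la Ah,\xi_s-\rho\ra\,ds$. In $B^h$, use
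\[
m(1-m)\le u(1-u)+(1-2u)(\rho-u)+(1-2u)(m-\rho).
\]
Replacing $m_s$ by $\xi_s$ in the last term costs at most $Ct\sqrt\tau\,\|\nabla(h^2(1-2u))\|_1=o(a_t)$. Proposition \ref{Preg}, (\ref{adj}) and Lemma \ref{Lends} now give
\[
\log\cE^h\ge\lambda(T_t-\rho t)-\gamma t\,\big\la h^2,\,u(1-u)+(1-2u)(\rho-u)\big\ra+\text{negligible}.
\]
By (\ref{ode}) and an integration by parts,
\[
\int_0^1\varphi^2U(1-U)=\frac{\beta^2}4,\qquad
\int_0^1\varphi^2(1-2U)(\rho-U)=\frac{\varphi(0)(\alpha-\rho)-\beta^2}2 .
\]
Inserting these into (\ref{riem}), we arrive at
\[
\log\cE^h\ge\lambda(T_t-\alpha t)+a_tI_4(\alpha)+\text{negligible}.
\]
The sign of $\lambda$ is that of $\alpha-\rho$. By (\ref{cheb}), the bound $e^{-a_t(I_4(\alpha)-o(1))}$ holds for $\P(T_t\ge\alpha t)$ if $\alpha>\rho$, and for $\P(T_t\le\alpha t)$ if $\alpha<\rho$. Since $I_4$ is continuous on $[0,1]$ and monotone on each side of $\rho$, the upper bound follows for all closed sets. \qed

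\subsection{Proof of the lower bound in Theorem \ref{T4}}

By (\ref{green}) and (\ref{ode}), uniformly on $\Z^4$,
\begin{equation}\label{stat}
u=\rho+2\gamma\int_0^\infty P_v[h\,u(1-u)]\,dv+o(1).
\end{equation}
Times $v\le\tau$ and $v\ge R_+^2$ may be dropped from such integrals, because $\tau\|h\|_\infty\to0$ and $\|h\|_1/R_+^2\to0$. For $n\ge0$ and $\sigma\in[0,1]$, define
\[
e_n(\sigma)=\limsup_{t\to\infty}\ \sup\big\{\E^h|m_s(x)-u(x)|\colon\ nR_+^2\le s\le t,\ \sigma(x)\ge\sigma\big\}.
\]
This function is non-increasing and at most $1$. Subtract (\ref{stat}) from the equation in (\ref{mild}), and apply (\ref{green}) to non-increasing step functions that majorize $e_n$. This gives
\[
e_{n+1}(\sigma)\le4\|\varphi\|_\infty\int_\sigma^1e_n(\sigma')\,d\sigma',
\]
and hence $e_n\le C^n/n!$. Because $R_+^2=o(t)$, it follows that
\[
\frac1t\int_0^t\sup_x\E^h|m_s(x)-u(x)|\,ds\to0 .
\]
So, in $\P^h$-probability, $t^{-1}\int_0^tm_s(0)\,ds\to\alpha$ and, by (\ref{riem}), $B^h/a_t\to I_4(\alpha)$. Lemma \ref{Lends}(a) with $\varpi=p_\tau$ and Lemma \ref{Ltilt}(ii) then show that $T_t/t\to\alpha$ and $a_t^{-1}\log\cE^h\to I_4(\alpha)$. As in (\ref{tiltlb}), this proves the lower bound at $\alpha$. It extends to $\alpha\in\{0,1\}$ by continuity of $I_4$. \qed

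\section{Persistence}\label{S5}

In this section we prove Theorem \ref{TP}. We must rule out that many opinions visit the origin, each so briefly that $T_t/t$ does not register them. Section \ref{S51} reduces this to a sharp upper bound on the expected number of visiting opinions.

\subsection{Clusters and two inequalities}\label{S51}

Construct the process from Poisson arrows of rate $1/2d$ between neighbors. Let $C_s^x$ be the set of sites whose opinion at time $s$ descends from $x$ at time $0$. These \emph{clusters} partition $\Z^d$ and are independent of $\xi_0$. Each of them is a Markov chain on finite sets with respect to the filtration of all arrows. Put
\[
n_s(x)=\P(C^x\text{ visits $0$ by time }s),\qquad N_t=\#\{x\colon C^x\text{ visits $0$ by time }t\}.
\]
A visit lasts one unit of time with probability at least $e^{-1}$, so
\begin{equation}\label{first}
n_s(x)\le e\int_0^{s+1}p_r(x)\,dr .
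\end{equation}
We also use the survival bound of Bramson and Griffeath \cite{BG}: for $s\ge2$,
\begin{equation}\label{surv}
\P(C_s^0\ne\emptyset)\le C/s\quad(d\ge3),\qquad\P(C_s^0\ne\emptyset)\le C(\log s)/s\quad(d=2).
\end{equation}

\begin{lemma}\label{Lclu}
Let $D\subset\Z^d$ be finite.\\
{\rm(i)} If $F_x$ is a functional of $(C^x_s)_{s\le t}$ bounded away from $0$ and $\infty$, then $\E\prod_{x\in D}F_x\le\prod_{x\in D}(\E F_x^2)^{1/2}$.\\
{\rm(ii)} The probability that all $C^x$, $x\in D$, visit $0$ by time $t$ is at most $\prod_{x\in D}n_t(x)$.
\end{lemma}

\begin{proof}
(i) Let $Y^x_s$ be the conditional expectation of $F_x^2$ given the arrows up to time $s$. This is a martingale of the chain $C^x$, so it is a compensated sum of jumps that occur only when $C^x$ changes. An arrow changes at most two clusters. Suppose it would multiply their martingales by $1+i$ and $1+j$ (with factor $1$ for a cluster not indexed by $D$). Its contribution to the drift of $\prod_x(Y^x)^{1/2}$ is then a positive multiple of
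\[
\sqrt{(1+i)(1+j)}-1-\tfrac12(i+j)\le0 .
\]
So this product is a supermartingale.

(ii) Let $Y^x_s$ be the conditional probability that $C^x$ visits $0$ by time $t$. An arrow moves a site from one cluster to another, so simultaneous jumps have opposite signs. Hence $\prod_xY^x$ is a supermartingale.
\end{proof}

A \emph{cluster weight} is a family $F=(F_x)$, where $F_x\in[\rho,1]$ is a functional of $(C_s^x)_{s\le t}$ that equals $1$ unless $C^x$ visits $0$. Put $\Gamma(F)=-\log\E\prod_xF_x$.

\begin{lemma}\label{Lstab}
For all cluster weights $F,F'$ and all $\nu>1$,
\[
\Gamma(F')\le\nu\,\Gamma(F)+C_{\nu,\rho}\sum_x\E|F_x-F'_x|,\qquad
\Gamma(F)\le\frac{\log(1/\rho)}{1-\rho}\sum_x\E(1-F_x).
\]
\end{lemma}

\begin{proof}
Let $\nu'$ be conjugate to $\nu$. Since $F'_x\le1$, H\"older's inequality gives
\[
\E\prod_xF_x\le\Big(\E\prod_xF_x'\Big)^{1/\nu}\Big(\E\prod_x(F_x/F_x')^{\nu'}\Big)^{1/\nu'}.
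\]
Apply Lemma \ref{Lclu}(i) and Fatou's lemma to the last factor, and use $(F_x/F_x')^{2\nu'}\le1+C|F_x-F_x'|$. The second bound follows from Jensen's inequality and the convexity of $-\log$ on $[\rho,1]$.
\end{proof}

For a function $\lambda\ge0$ on $[0,t]$, put $\Lambda_x=\int_0^t\lambda(s)1\{0\in C_s^x\}\,ds$ and $F_x^\lambda=\rho+(1-\rho)e^{-\Lambda_x}$. Let $F_x^\infty$ be $\rho$ if $C^x$ visits $0$ by time $t$, and $1$ otherwise. Averaging over $\xi_0$, we find
\begin{equation}\label{gam}
\Gamma(F^\lambda)=-\log\E\exp\Big[-\int_0^t\lambda(s)(1-\xi_s(0))\,ds\Big]\ \le\ \Gamma(F^\infty)=-\log\P(T_t=t).
\end{equation}
Moreover, $\sum_x\E|F_x^\lambda-F_x^\infty|\le\E N_t-\sum_x\E(1-e^{-\Lambda_x})$, and the right side does not depend on $\rho$. We may thus apply the second bound of Lemma \ref{Lstab} at any other density $\rho'$, indicated by a subscript:
\begin{equation}\label{defect}
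\sum_x\E|F_x^\lambda-F_x^\infty|\le\E N_t-\frac{\Gamma_{\rho'}(F^\lambda)}{\log(1/\rho')}\qquad\text{for all }\rho'\in(0,1).
\end{equation}

\subsection{Proof of Theorem \ref{TP}(i)}

We prove the theorem subject to the next proposition, which is proved in Sections \ref{S53}--\ref{S54}.

\begin{proposition}\label{PN}
Let $d=3,4$. Then $n^*=\limsup_{t\to\infty}\E N_t/a_t$ is finite, and $(1-\rho)n^*\le I_d(1)$ for every $\rho\in(0,1)$.
\end{proposition}

Take $\lambda\equiv\theta a_t/t$. By Theorems \ref{T4}--\ref{T23} and Varadhan's lemma,
\[
\Gamma(F^\lambda)/a_t\to\min_\alpha\,[I_d(\alpha)+\theta(1-\alpha)].
\]
The minimum increases to $I_d(1)$ as $\theta\to\infty$. By (\ref{defect}) and Proposition \ref{PN} at density $\rho'$,
\[
\limsup_{\theta\to\infty}\limsup_{t\to\infty}\frac1{a_t}\sum_x\E|F_x^\lambda-F_x^\infty|\le n^*\Big(1-\frac{1-\rho'}{\log(1/\rho')}\Big).
\]
Letting $\rho'\uparrow1$, we see that the left side is zero. By Lemma \ref{Lstab} and (\ref{gam}), all limit points of $\Gamma(F^\infty)/a_t$ lie in $[I_d(1),\nu I_d(1)]$, and they are at most $n^*\log(1/\rho)$. Let $\nu\downarrow1$. \qed

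\subsection{A rate inequality for the hitting probability}\label{S53}

\begin{lemma}\label{Lrate}
Let $d=3,4$. For all $s\ge0$ and $x\ne0$,
\begin{equation}\label{rate}
\partial_sn_s(x)\le An_s(x)-\gamma n_s(x)^2+C|x|^{-21/5}.
\end{equation}
Consequently, as $|x|\to\infty$,
\begin{equation}\label{hit}
n_\infty(x)\le\frac{1+o(1)}{3\gamma|x|^2}\quad(d=3),\qquad
n_\infty(x)\le\frac{1+o(1)}{4\gamma|x|^2\log|x|}\quad(d=4).
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1}: Extend the arrows to negative times. Let $\zeta_s$ be the set of sites whose cluster, started at time $-s$, visits the origin during $[-s,0]$. Then $\zeta$ is a system of coalescing walks in which the origin is always occupied, and $n_s(x)=\P(x\in\zeta_s)$. Hence, for $x\ne0$,
\begin{equation}\label{bbgky}
\partial_sn_s(x)=An_s(x)-\frac1{2d}\sum_{y\sim x}\P(x,y\in\zeta_s).
\end{equation}
We may assume that $|x|$ is large. Put $v=|x|^{3/2}$, and let $D$ be the ball of radius $|x|/2$ around $x$. By (\ref{first}) and (\ref{surv}) at time $|x|^2/\log^2|x|$, we have $n_\infty\le\bar n:=C|x|^{-2}\log^2|x|$ on $D$. Also, $n_v(x)$ decays faster than any power of $|x|$, so (\ref{rate}) holds up to time $v$.

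\medskip\noindent\underline{Step 2}: We bound $\P(x,y\in\zeta_{s+v})$ from below for $y\sim x$. Let $\hat C^x,\hat C^y$ be the clusters started at time $-s-v$ and observed at time $-s$. They are independent of $\zeta_s$. Put $K=|\zeta_s\cap D\cap\hat C^x|$ and $K'=|\zeta_s\cap D\cap\hat C^y|$. Then
\[
1\{x,y\in\zeta_{s+v}\}\ge1\{KK'\ge1\}\ge KK'-\tbinom K2K'-K\tbinom{K'}2 .
\]

By reversibility, $p^{(2)}(a,a')=\P(a\in\hat C^x,a'\in\hat C^y)$ is the probability that independent walks from $x,y$ are at $a,a'$ at time $v$ without having met. They never meet with probability $\gamma$, and they meet after time $\sqrt v$ with probability $O(v^{-1/4})$. The Markov property at time $\sqrt v$ and (\ref{hk}) give
\[
\sum_{a,a'}\big|p^{(2)}(a,a')-\gamma\,p_v(a-x)p_v(a'-x)\big|\le Cv^{-1/4}.
\]
Use Lemma \ref{Lclu}(ii) for the resulting error. In the main term, add and subtract the diagonal $a=a'$ and apply Jensen's inequality. This yields
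\[
\E KK'\ge\gamma\big[P_v(n_s1_D)(x)\big]^2-Cv^{-3/2}\bar n-Cv^{-1/4}\bar n^2 .
\]

Next let $X,Y$ be the sizes of the two evolving clusters. Each boundary edge of the first cluster contributes at most $2Y/2d$ to the drift of $X^2Y$, and other edges contribute nothing. So the drift is at most $2XY$. Since $\E XY\le1$ at all times, by the description of $p^{(2)}$, we get $\E X^2Y\le1+2v$. By Lemma \ref{Lclu}(ii) and symmetry, the two cubic terms have expectation at most $Cv\bar n^3$.

All three errors are $O(|x|^{-21/5})$. Finally, $n_{s+v}(x)\le n_v(x)+P_vn_s(x)$, and the right side differs from $P_v(n_s1_D)(x)$ by less than any power of $1/|x|$. Inserting these bounds into (\ref{bbgky}) proves (\ref{rate}).

\medskip\noindent\underline{Step 3}: For $\kappa>1/(d\gamma)$ and $\kappa'>0$, put
\[
w=\frac\kappa{|x|^2}+\frac{\kappa'}{|x|^{9/4}}\quad(d=3),\qquad
w=\frac\kappa{|x|^2\log|x|}+\frac{\kappa'}{|x|^2\log^{3/2}|x|}\quad(d=4).
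\]
As $|x|\to\infty$, uniformly in $\kappa'$,
\[
Aw\sim\frac\kappa{3|x|^4}+\frac{15\kappa'}{32|x|^{17/4}}\quad(d=3),\qquad
Aw\sim\frac\kappa{4|x|^4\log^2|x|}+\frac{3\kappa'}{8|x|^4\log^{5/2}|x|}\quad(d=4).
\]
Compare with the first two terms in the expansion of $\gamma w^2$. This shows that $Aw-\gamma w^2+C|x|^{-21/5}\le0$ outside a ball that does not depend on $\kappa'$. Choose $\kappa'$ so that $w\ge1$ on the boundary of this ball. The maximum principle gives $n_s\le w$ outside it, and (\ref{hit}) follows.
\end{proof}

\subsection{Proof of Proposition \ref{PN}}\label{S54}

\noindent\underline{$d=4$}:
Fix $\eps>0$ and put
\[
y_s(x)=(1+\eps)\frac{\pi^2}{4\gamma\ell}\int_0^{s+\eps t}p_r(x)\,dr .
\]
For $|x|=R_++O(1)$ the integral is $(1+o(1))2/(\pi^2|x|^2)$, so $n_s\le y_s$ there by (\ref{hit}). Away from the origin, $y$ solves the heat equation, and $n$ is a subsolution by (\ref{bbgky}). Hence $n_t\le y_t$ for $|x|\ge R_+$. The remaining sites contribute $O(R_+^2)=o(a_t)$ to $\E N_t$. Thus $n^*\le\pi^2/4$. The claim follows from $1-\rho\le\arccos^2\sqrt\rho$.

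\medskip\noindent\underline{$d=3$}:
For $\lambda>0$, let $v_\lambda$ be the unique non-negative solution of
\begin{equation}\label{semi}
v_\lambda(s)=\lambda\int_0^sq_r\,dr-\int_0^sQ_{s-r}\big[v_\lambda(r)^2\big]\,dr .
\end{equation}
This is the log-Laplace function of the local time of super-Brownian motion (see \cite{Fle}). It is positive, radial and non-decreasing in $s$, and uniqueness gives $v_\lambda(s,y)=\lambda^2v_1(\lambda^2s,\lambda y)$. For $y\ne0$ it solves $\partial_sv=\frac16\Delta v-v^2$. By interior estimates it is smooth there, and its derivatives have Gaussian decay in $y$.

We first show that
\begin{equation}\label{dual}
I_3(1)\ge(1-\rho)\int v_\lambda(1,y)\,dy\qquad\text{for all }\lambda>0 .
\end{equation}
Let $J(u)<\infty$ and $\int_0^1u(s,0)\,ds=1$. Put $H(s)=v_\lambda(1-s)$. Both terms on the right of (\ref{semi}) lie in $L^2([0,1]\times\R^3)$, so (\ref{uf}) and Fubini's theorem give $\iint fH=\lambda(1-\rho)-\iint(u-\rho)H^2$. Since $u+u(1-u)\le1$,
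\[
J(u)\ge\iint\big[fH-H^2u(1-u)\big]\ge(1-\rho)\Big(\lambda-\iint H^2\Big).
\]
Integrating (\ref{semi}) over space identifies the last bracket and proves (\ref{dual}).

Next, $v_1(\infty,\cdot)$ is a positive solution of $\frac16\Delta v=v^2$ on $\R^3\setminus\{0\}$ that vanishes at infinity. Let $S=\sqrt{|y|}/(\sqrt{|y|}+K)$ and $W=S/(3|y|^2)$. Then
\[
\tfrac16\Delta W-W^2=\frac{S(1-S)(3-2S)}{72|y|^4}\ge0 .
\]
For large $K$ we have $W\le v_1(\infty,\cdot)$ on the unit sphere, and hence outside it. So $\liminf_{|y|\to\infty}3|y|^2v_1(\infty,y)\ge1$. Given $\eps\in(0,\frac14)$, scaling now provides $\lambda>0$ and $\delta\in(0,\eps)$ such that $3|y|^2v_\lambda(\eps,y)>1-\eps$ for $|y|=\delta$. Put
\[
y_s(x)=\frac{1+2\eps}{\gamma t}\,v_\lambda\Big(\eps+\frac st,\frac x{\sqrt t}\Big).
\]
By (\ref{hit}), $n_s\le y_s$ on the boundary of $\{|x|>\delta\sqrt t\}$ for large $t$. On this set $\partial_sy\ge Ay-\gamma y^2$, up to a discretization error whose sum over $x$ and integral over $s\le t$ is $O(t^{-1/2})$. For the error term in (\ref{rate}) the corresponding total is $O(t^{2/5})$. Up to these errors, $(n-y)^+$ is a subsolution of the heat equation with zero initial and boundary values. So its sum at time $t$ is $o(\sqrt t)$. The sites with $|x|\le\delta\sqrt t$ contribute at most $C\delta\sqrt t$ to $\E N_t$. Therefore
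\[
n^*\le C\eps+(1+2\eps)\int v_\lambda(1+\eps,y)\,dy
=C\eps+(1+2\eps)\sqrt{1+\eps}\int v_{\lambda\sqrt{1+\eps}}(1,y)\,dy<\infty .
\]
Apply (\ref{dual}) and let $\eps\downarrow0$. \qed

\subsection{Proof of Theorem \ref{TP}(ii)}\label{S55}

Let $d=2$. We use two published estimates. By Bramson, Cox and Le Gall \cite{BCL}, for $S\ge2$ and $K\ge1$,
\begin{equation}\label{reach}
\P\big(C^0\text{ contains a site with }|y|>K\sqrt S\text{ by time }2S\big)\le C\,\frac{\log S}S\,e^{-K/C}.
\end{equation}
Together with (\ref{surv}), this shows that a cluster ever reaches distance $r\ge2$ with probability at most $Cr^{-2}\log r$. By Merle \cite{Mer}, for every $y\in\R^2\setminus\{0\}$, with $[ry]$ the lattice point nearest to $ry$,
\[
n_\infty([ry])\sim\frac{2\log r}{\pi r^2|y|^2},\qquad r\to\infty .
\]
Sum over $|x|\le4\sqrt t$ by dominated convergence, and use (\ref{reach}) for the other sites. This gives
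\begin{equation}\label{N2}
\E N_t\le\big(\tfrac12+o(1)\big)\log^2t .
\end{equation}

For $\theta>0$ and $M\ge100$, define
\[
\mu_M(\theta)=\inf_u\Big[J(u)+\theta\int_{1/M}^1\big(1-u(s,0)\big)\frac{ds}s\Big],\qquad
\mu(\theta)=\inf_U\big[\cS(U)+\theta(1-U(0))\big].
\]

\begin{lemma}\label{Lss}
{\rm(i)} $\lim_{M\to\infty}\mu_M(\theta)/\log M=\mu(\theta)$.\\
{\rm(ii)} $\lim_{\theta\to\infty}\mu(\theta)=2\pi\cP(\rho)\ge\pi(1-\rho)$.
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{TP}(ii)]
Limits are taken in the order $t\to\infty$, $M\to\infty$, $\theta\to\infty$. By monotonicity we may restrict to $t=M^{k+1}$ with $k$ an integer. Put
\[
\lambda_j(s)=\frac{\theta a_{M^j}}s\,1\{M^j\le s\le M^{j+1}\},\qquad\lambda=\sum_{j=1}^k\lambda_j .
\]
Since $a_{M^j}\sim a_{M^{j+1}}$, Proposition \ref{Pw} and Varadhan's lemma give $\Gamma(F^{\lambda_j})/a_{M^j}\to\mu_M(\theta)$. Summing over $j$, we get
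\begin{equation}\label{blocks}
\frac1{\log^2t}\sum_{j=1}^k\Gamma(F^{\lambda_j})\to\frac{\mu_M(\theta)}{2\pi\log M}.
\end{equation}

To decouple the blocks, let $\cR_j=\{(s,y)\colon2M^j\le s\vee|y|^2\le M^{j+1}\}$. Put $\tilde F^j_x=F_x^{\lambda_j}$ if the space-time graph of $C^x$ lies in $\cR_j$, and $\tilde F^j_x=1$ otherwise. Then $\tilde F^j$ depends only on the arrows that touch $\cR_j$, and no arrow touches two of these regions. So the cluster weight $\tilde F_x=\prod_j\tilde F_x^j$ satisfies $\Gamma(\tilde F)=\sum_j\Gamma(\tilde F^j)$.

Say that $C^x$ \emph{crosses at} $S\ge100$ if it visits the origin and has a point $(s,y)$ with $S\le s\vee|y|^2\le2S$. If $|x|\le4\sqrt S$, such a cluster survives until time $S$ or reaches distance $\sqrt S/2$ from $x$. If $|x|>4\sqrt S$, it exceeds distance $|x|/2$ by time $2S$. By (\ref{surv}) and (\ref{reach}), the expected number of clusters that cross at $S$ is at most $C\log S$.

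The graph of a cluster is connected through time lines and arrows. Hence $F_x^{\lambda_j}\ne\tilde F_x^j$ only if $C^x$ crosses at $M^j$ or $M^{j+1}$. Likewise, $F^\lambda_x\ne\tilde F_x$ only if $C^x$ crosses at some $M^j$ with $1\le j\le k+1$. Therefore
\[
\sum_x\E|F_x^\lambda-\tilde F_x|+\sum_j\sum_x\E|F_x^{\lambda_j}-\tilde F^j_x|\le\frac{C\log^2t}{\log M},
\]
with $C$ independent of $M$. Apply Lemma \ref{Lstab} in both directions to each of these pairs, and let $\nu\downarrow1$ last. With (\ref{blocks}) and Lemma \ref{Lss}(i), this gives, at every density,
\begin{equation}\label{lam2}
\lim_{M\to\infty}\limsup_{t\to\infty}\Big|\frac{\Gamma(F^\lambda)}{\log^2t}-\frac{\mu(\theta)}{2\pi}\Big|=0 .
\end{equation}
Now (\ref{defect}), (\ref{N2}), (\ref{lam2}) and Lemma \ref{Lss}(ii) yield
\[
\limsup_{\theta\to\infty}\limsup_{M\to\infty}\limsup_{t\to\infty}\frac1{\log^2t}\sum_x\E|F_x^\lambda-F_x^\infty|\le\frac12-\frac{1-\rho'}{2\log(1/\rho')}.
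\]
The right side tends to zero as $\rho'\uparrow1$. By Lemma \ref{Lstab}, (\ref{gam}) and (\ref{lam2}), we conclude that $\Gamma(F^\infty)/\log^2t\to\cP(\rho)$. The upper bound on $\cP(\rho)$ follows from $\Gamma(F^\infty)\le\log(1/\rho)\,\E N_t$ and (\ref{N2}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lss}]
For $F\in L^2(\R^2)$, put $\cK_rF=Q_{1-r}[r^{-1}F(\cdot/\sqrt r)]$ and $\cK=\int_0^1\cK_r\,dr$. Then
\begin{equation}\label{Kb}
\|\cK_rF\|_2\le r^{-1/2}\|F\|_2,\qquad\|\cK_rF\|_\infty\le C[r(1-r)]^{-1/2}\|F\|_2 .
\end{equation}
So $\cK F$ is continuous, lies in $L^2$ and vanishes at infinity. It is the profile of the self-similar solution of the heat equation with source $s^{-1}F(y/\sqrt s)$. By the maximum principle, the relation between $U$ and $F$ in (\ref{Sdef}) is equivalent to $U=\rho+\cK F$. Also,
\[
\int\frac{F^2}{4U(1-U)}=\sup_{H\in L^2}\int\big[FH-H^2U(1-U)\big],
\]
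so this integral is lower semi-continuous when $F$ converges weakly and $U$ pointwise.

(i) By convexity, the infimum in $\mu(\theta)$ may be restricted to $U$ bounded away from $0$ and $1$. Take $u(s,y)=\rho+\chi(s)(U(y/\sqrt s)-\rho)$, where $\chi$ rises linearly from $0$ to $1$ on $[1/2M,1/M]$ and is constant elsewhere. The times before $1/M$ cost an amount independent of $M$, and the later times cost $\cS(U)\log M$. This proves the upper bound.

Conversely, let $u$ be within $1$ of the infimum in $\mu_M(\theta)$. Then $\|f\|_2^2\le1+\theta\log M$. For $\sigma\le0$, put
\[
U_\sigma(y)=u(e^\sigma,e^{\sigma/2}y),\qquad F_\sigma(y)=e^\sigma f(e^\sigma,e^{\sigma/2}y).
\]
A change of variables gives
\[
J(u)=\int_{-\infty}^0d\sigma\int\frac{F_\sigma^2}{4U_\sigma(1-U_\sigma)},\qquad
U_\sigma=\rho+\int_0^1\cK_rF_{\sigma+\log r}\,dr .
\]
Let $\bar U,\bar F$ be the averages over $\sigma\in[-\log M,0]$. Then $\bar F$ is bounded in $L^2$. Shifting the window by $\log r$ changes $\bar F$ by at most $C(1\wedge|\log r|/\log M)^{1/2}$ in $L^2$. By (\ref{Kb}), $\|\bar U-\rho-\cK\bar F\|_\infty\to0$ as $M\to\infty$. By Jensen's inequality,
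\[
\int\frac{\bar F^2}{4\bar U(1-\bar U)}+\theta(1-\bar U(0))\le\frac{\mu_M(\theta)+1}{\log M}.
\]
Passing to a weak limit of $\bar F$ proves the lower bound.

(ii) The convergence follows from weak compactness and lower semi-continuity. For the inequality, let $\cS(U)<\infty$ and $U(0)=1$. After averaging over rotations, we may assume that $V=1-U$ is a function of $r=|y|$. Since $\Delta V\in L^2_{\rm loc}$ by elliptic regularity, we have $V'=O(1)$ and $V=O(r)$ as $r\downarrow0$. Put $S=r^{3/4}/(r^{3/4}+\delta)$ and $H=S^2/r^2\in L^2(\R^2)$. Then
\[
\tfrac14\Delta H-H^2=\frac{S^2(1-S)(2+5S)}{32r^4}\ge0 .
\]
We have $F=\frac14\Delta V+\frac12rV'$, and we integrate $\int FH$ by parts. The boundary terms at $0$ are $O(r^{1/2})$. At infinity, those coming from $\Delta V$ vanish along a sequence of radii, because $V$ is bounded. Thus
\[
\cS(U)\ge\int\big[FH-H^2V\big]\ge\pi\int_0^\infty V'S^2\,dr=\pi(1-\rho)-\pi\int_0^\infty V\,(S^2)'\,dr .
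\]
As $\delta\downarrow0$, the last integral tends to $V(0)=0$.
\end{proof}

\end{document}
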